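# Enumerating heavy maximal common independent sets of two matroids with cubic delay

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kobayashi, Kurita and Wasa enumerate the maximal common independent sets of two matroids that have *cardinality* at least a given threshold, with delay $O(n^6Q)$ and polynomial space. Here $Q$ is the cost of an independence query. We solve the problem for *arbitrary nonnegative weights*, with delay $O(n^3Q)$ and the same space bound. The method extends, with polynomial delay, to matroid matching whenever weighted optimization is tractable, and to stable sets of claw-free graphs. With more space, it lists the solutions in order of weight with the same delay. Finally, we prove that in the oracle model no algorithm achieves sorted order, polynomial delay and polynomial space together.

## 1. Introduction

Let $M_1,M_2$ be matroids on an $n$-element set $E$, given by independence oracles that use time $Q$ and space $\hat Q$. Let $r\ge1$ be the largest size of a common independent set. "Maximal" always means inclusion-wise maximal. Delay includes the time before the first output and after the last. An integer of magnitude polynomial in $n$ and the largest weight occupies one machine word.

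### Previous results

Maximality and weight have long been handled separately. Lawler, Lenstra and Rinnooy Kan [LLR] enumerate all maximal common independent sets. Lawler's ranking method [La], and the algorithms of Camerini and Hamacher [CH], list common independent sets by weight, without regard to maximality. Filtering either list can take exponential time per solution. The usual branching method also fails, because it is NP-complete to decide whether a bipartite graph has a maximal matching avoiding given edges [KKW2].

To my knowledge, the best result combining the two constraints is that of Kobayashi, Kurita and Wasa [KKW1], which extends their work on matchings [KKW2].

- They enumerate the maximal common independent sets of cardinality at least $\tau$ with delay $O(n^6Q)$ and space $O(n^2+\hat Q)$.
- They list the first $k$ maximal common independent sets in order of cardinality in time $O(kn^7Q)$ and polynomial space.
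- They prove polynomial analogues of both results for tractable matroid matching instances.

Watanabe [Wa] recently treated the special case $\tau=r$. Given one maximum solution, he obtains a delay of $\tilde O(nr^{2/3})$ queries, or $\tilde O(n\sqrt r)$ in expectation. We do not improve that special case. For weight thresholds, the general framework of [KKW3] is approximate: it may output solutions that violate the threshold. I know of no earlier exact polynomial-delay algorithm for the weighted problem, even for bipartite matchings.

### New results

**Theorem 1.** Let $w:E\to\mathbb Z_{\ge0}$, and put $T=n^2rQ+n^3=O(n^3Q)$.

- **(a)** Given $\tau$, the maximal common independent sets $I$ with $w(I)\ge\tau$ can be enumerated with delay $O(T)$ and space $O(n^2+\hat Q)$.
- **(b)** All maximal common independent sets can be listed in non-increasing order of weight with delay $O(T)$. The first $k$ outputs use space $O(kn+n^2+\hat Q)$.
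- **(c)** They can also be listed in this order in space $O(n^2+\hat Q)$. The first $k$ outputs then take time $O(\lambda kT)$, where $\lambda$ is the number of distinct weights among them.

All three algorithms are deterministic. Already for $w\equiv1$, part (a) improves $O(n^6Q)$ to $O(n^3Q)$, and part (c) improves $O(kn^7Q)$ to $O(kn^4Q)$.

A *matroid parity system* on $E$ is given by a matroid whose ground set is partitioned into pairs $L_e$, $e\in E$. A set $A\subseteq E$ is *feasible* if $L(A)=\bigcup_{e\in A}L_e$ is independent. Matroid intersection is the case $M_1\oplus M_2$, with the two copies of each element paired. The matroid matchings of [KKW1] are obtained by giving each edge its own parallel copies of its two ends.

**Theorem 2.** Let $\mathcal F\subseteq 2^E$ be the feasible sets of a matroid parity system, or the stable sets of a claw-free graph. Let $r\ge1$ be the largest size of a member. Suppose we have a membership test for $\mathcal F$ and an optimizer that maximizes any nonnegative integer weight function over $\mathcal F$.

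Then, for any $w:E\to\mathbb Z_{\ge0}$ and any $\tau$, the maximal members of weight at least $\tau$ can be enumerated in polynomial space. The delay consists of $O(nr^2)$ optimizer calls, $O(n^2r^2)$ membership tests and polynomial further time. With $O(n)$ extra words per output, they can be listed in non-increasing order of weight with the same delay.

The optimizer is necessary, since threshold enumeration solves the optimization problem by binary search. Theorem 2 gives polynomial delay and space for the weighted versions of:

- maximal matchings and maximal simple $b$-matchings in general graphs, using the optimizers in [Sc];
- maximal feasible sets of linear matroid parity over a fixed finite field, using [IK];
- minimal connected vertex covers of weight at most $\tau$ in subcubic graphs, through the reduction to linear matroid parity in [UKG, KKW1];
- maximal stable sets in claw-free graphs, using [FOS].

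Each part of Theorem 1 achieves two of three goals: polynomial delay, polynomial space and sorted order. Achieving all three is impossible, even for unit weights.

**Theorem 3.** Suppose an algorithm accesses two matroids only through independence oracles, and writes their maximal common independent sets to a write-only stream in non-increasing order of cardinality. Suppose that on $n$-element instances its state fits in $s\ge1$ bits and it makes at most $d\ge1$ queries between consecutive outputs. Then
$$s\,d=\Omega(2^n/n^{3/2}).$$
This holds even with unlimited time before the first output, and for randomized algorithms that succeed with probability at least $1/2$.

The hypotheses of Theorem 1 are also needed unless P = NP. For $w\equiv-1$, deciding whether any solution exists contains the NP-hard minimum maximal matching problem in bipartite graphs [YG]. For three matroids, it contains three-dimensional matching.

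### Method

In [KKW1], every non-maximum solution differs from its parent in at most three elements. This cannot work with weights. Take a cycle of length $2m$ with one edge of weight 3, all other edges of weight 2, and $\tau=2m$. The only solutions are the two perfect matchings, which are disjoint and have different weights.

We instead define a parent by re-optimizing outside a fixed prefix of $E$, as in [La], and then completing greedily, as in [TIAS, LLR]. Re-optimization can change almost the whole solution. We show, however, that it changes the span so little that the completion adds at most two elements. The parent map can therefore be inverted, and reverse search [AF] applies. For two matroids, one Floyd–Warshall computation produces all candidate children of a solution.

## 2. A weight-monotone tree

In this section $\mathcal F$ is any nonempty family of *feasible* subsets of $E=[n]=\{1,\dots,n\}$ that is closed under taking subsets. We write $A+e$ for $A\cup\{e\}$ and $A-e$ for $A\setminus\{e\}$.

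### Breaking ties

Put $\bar w(e)=(n+1)w(e)+1$, so that $w(A)=\lfloor\bar w(A)/(n+1)\rfloor$. Let $R$ be any feasible set maximizing $\bar w$. Put $\sigma(e)=1$ for $e\in R$ and $\sigma(e)=-1$ otherwise, and define
$$\hat w(e)=\bar w(e)+\sigma(e)4^{-e}>0.$$

We have $\sum_{e=i+1}^n3\cdot4^{-e}<4^{-i}$. Hence, for integers $|m_e|\le3$, the sign of $\sum_em_e\hat w(e)$ is the sign of the first nonzero entry of
$$\Big(\sum_e m_e\bar w(e),\ \sigma(1)m_1,\ \dots,\ \sigma(n)m_n\Big).\tag{1}$$
We call the first entry the *main part*.

It follows that distinct sets have distinct $\hat w$-weights, and that $\hat w(A)>\hat w(B)$ implies $w(A)\ge w(B)$. From now on, "heavier" refers to $\hat w$. The set $R$ maximizes both $\bar w$ and the perturbation. It is therefore the heaviest feasible set, and in particular it is maximal.

### Prefix optima

For $0\le i\le n$, let $B_i(A)$ be the heaviest feasible set that agrees with $A$ on $[i]$. It exists exactly when $A\cap[i]$ is feasible.

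Call $K$ *$i$-optimal* if $K=B_i(K)$. Every feasible set is $n$-optimal, and an $i$-optimal set is $j$-optimal for all $j\ge i$. Let $\ell(K)$ be the least $i$ for which $K$ is $i$-optimal. Only $R$ has $\ell=0$.

For an $i$-optimal set $K$ with $i\ge1$, define its *flip*
$$\phi_i(K)=B_i(K\triangle\{i\}),$$
if this exists. In that case $\phi_i(\phi_i(K))=K$, and $B_{i-1}(K)$ is the heavier of $K$ and $\phi_i(K)$. If the flip does not exist, then $B_{i-1}(K)=K$.

Two distinct feasible sets are *adjacent* if they are the only maximizers over $\mathcal F$ of some weight function $u\in\mathbb R^E$.

**Lemma 4.** Let $K$ be $i$-optimal.

- (a) If $K\cup D$ is feasible and $D\cap K=\emptyset$, then $D\subseteq[i]$ and $K\cup D$ is $i$-optimal.
- (b) If $i\ge1$ and $\phi_i(K)$ exists, then it is adjacent to $K$.

*Proof.* (a) An element $e\in D\setminus[i]$ would make $K+e$ a heavier feasible set with the same prefix, so $D\subseteq[i]$. If a feasible set $A$ agrees with $K\cup D$ on $[i]$, then $A\setminus D$ agrees with $K$ there. Thus $\hat w(A)-\hat w(D)\le\hat w(K)$.

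(b) Change the weight of $i$ so that $K$ and $\phi_i(K)$ tie. They are then the only maximizers among feasible sets agreeing with $K$ on $[i-1]$. Enforce this agreement by adding large positive or negative constants to the weights on $[i-1]$. ∎

Say that $\mathcal F$ has the **repair property** if, whenever $K$ is adjacent to a maximal feasible set, every feasible superset of $K$ has at most $|K|+2$ elements.

### The tree

Let $\mu(K)$ be the maximal set obtained from $K$ by scanning $1,\dots,n$ and adding each element that preserves feasibility. For a maximal feasible set $I\ne R$, define
$$\operatorname{par}(I)=\mu\big(B_{\ell(I)-1}(I)\big).$$

**Lemma 5.** The map $\operatorname{par}$ defines a tree on the maximal feasible sets, with root $R$ and depth at most $n$. It satisfies $w(\operatorname{par}(I))\ge w(I)$.

Suppose $\mathcal F$ has the repair property. Then the children of $J$ correspond bijectively to the *labels* $(D,i)$ with $D\subseteq J$, $|D|\le2$ and $i\in[n]$ for which $K=J\setminus D$ satisfies:

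- **(C1)** $\mu(K)=J$;
- **(C2)** $K$ is $(i-1)$-optimal;
- **(C3)** $\phi_i(K)$ exists and is maximal.

The child with label $(D,i)$ is $\phi_i(K)$.

*Proof.* Let $I\neq R$ be maximal. Put $i=\ell(I)$, $K=B_{i-1}(I)$ and $J=\mu(K)$. Since $I$ is $i$-optimal but not $(i-1)$-optimal, $K=\phi_i(I)$ and $K$ is heavier than $I$. So $J$ is heavier than $I$. By Lemma 4(a), $\ell(J)\le i-1$. This proves the first two assertions.

By Lemma 4(b) and the repair property, $D=J\setminus K$ has at most two elements. The label $(D,i)$ satisfies (C1)–(C3) and yields $I$.

Conversely, let $(D,i)$ satisfy (C1)–(C3), and put $I=\phi_i(K)$. Then $I$ is $i$-optimal and $B_{i-1}(I)=K\ne I$. Hence $\ell(I)=i$ and $\operatorname{par}(I)=J$. In particular, $I$ determines $i$, $K$ and $D$. ∎

Order the children of each node by non-increasing $w$, breaking ties by a fixed order on labels. Let NEXT be the following operation. Given a node, it returns the first child. Given a node and a labelled child, it returns the next child. In both cases it also returns the label, or reports that no such child exists.

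**Lemma 6.** Suppose $\mathcal F$ has the repair property, and that computing $R$ and performing NEXT each take time $O(T)$, where $T\ge n$. Then the time bounds of Theorem 1(a)–(c) hold for $\mathcal F$. Beyond the space of these two subroutines, (a) and (c) use $O(n^2)$ words, and (b) uses $O(kn)$ words.

*Proof.* (a) If $w(R)<\tau$, stop. Otherwise the nodes of weight at least $\tau$ form a subtree containing $R$. Traverse it depth first, ending each list of children at the first child of weight below $\tau$. The stack takes $O(n^2)$ words. Each event, meaning entering or leaving a node, costs one call of NEXT.

Use Uno's alternating output rule [Un]: print nodes of even depth on entry and nodes of odd depth on exit. After entering an odd node, we enter an even node or leave that odd node. After leaving an even node, we enter an even node, leave an odd node, or finish. So one of any two consecutive events prints a solution.

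(b) Keep a priority queue keyed by $w$, initially containing $R$. Each entry stores a node, its label and its parent. Repeatedly remove and print a node of largest weight, then insert its first child and its next sibling.

Every node other than $R$ is inserted exactly once, by a node of at least its weight. So the output is complete and sorted. After $k\le2^n$ outputs the queue has at most $k+1$ entries, so a queue operation takes time $O(n)$.

(c) Let $\tau_1=w(R)>\tau_2>\cdots$ be the distinct weights of the nodes. In phase $j$, run (a) with threshold $\tau_j$, but print only sets of weight exactly $\tau_j$.

The largest weight below $\tau_j$ returned by NEXT in this phase is $\tau_{j+1}$. Indeed, on the path from $R$ to a node of weight $\tau_{j+1}$, the first node below the threshold has weight $\tau_{j+1}$, and its parent is visited. Up to the $k$-th output there are $\lambda$ phases, and each generates at most $k$ sets. ∎

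## 3. The repair property

We first need a lemma on set functions. It is a form of the closure properties of M-convex functions on jump systems, due to Kobayashi, Murota and Tanaka [KMT]; see [BC] for the unweighted theory. The form we need has a short direct proof.

Call $f:2^V\to\mathbb R\cup\{-\infty\}$ *local* if the following holds for every $c\in\mathbb R^V$: whenever $(f+c)(A)=f(A)+c(A)$ has exactly two maximizers, their symmetric difference has size at most two. Maximizers are always required to have finite value.

For example, let $f$ be a linear function on the bases of a matroid and $-\infty$ elsewhere. Then $f$ is local. Indeed, symmetric exchange between two optimal bases $A\neq B$ gives optimal bases $A-a+b$ and $B+a-b$. If there are only two optimal bases, then $B=A-a+b$.

**Lemma 7 (gluing).** Let $f$ be local, and let $p,q\in V$ be distinct. Then the function
$$g(X)=\max\{f(X),\,f(X+p+q)\},\qquad X\subseteq V\setminus\{p,q\},$$
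is local.

*Proof.* A *face* is a family of subsets of $V$ defined by prescribing the membership of some elements. We use two observations.

1. If $f+c$ has exactly two maximizers on a face, they differ in at most two elements. To see this, enforce the prescription by large positive and negative weights.
2. Suppose two faces prescribe the same elements and disagree on exactly one. If $f+c$ has a unique maximizer on each, these maximizers differ in at most two elements. To see this, adjust the weight of that one element so that they tie, and apply observation 1 to the union of the faces.

Let $X\ne Y$ be the only maximizers of $g+c$. Extend $c$ by $c(p)=c(q)=0$. Let $F_{\alpha\beta}$ be the face on which $p$ and $q$ have indicator values $\alpha$ and $\beta$.

The maximizers of $f+c$ on $F_{00}\cup F_{11}$ are among $X$, $Y$, $X+p+q$ and $Y+p+q$. They include a lift of $X$ and a lift of $Y$. If one of the two faces contains optimal lifts of both, observation 1 finishes the proof.

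Otherwise, by symmetry, $X$ is the unique maximizer on $F_{00}$ and $Y'=Y+p+q$ is the unique maximizer on $F_{11}$. Perturb $c$ slightly so that this remains true and all finite values of $f+c$ are distinct.

Suppose $f$ is finite somewhere on $F_{10}$ or on $F_{01}$, and let $Z$ be the maximizer on such a face. Observation 2 gives $|X\triangle Z|\le2$ and $|Z\triangle Y'|\le2$. Hence
$$|X\triangle Y|=|X\triangle Y'|-2\le2.$$
If $f$ is finite nowhere on these two faces, then $X$ and $Y'$ are the unique maximizers among the sets excluding and including $p$, respectively. Observation 2 then applies to them directly. ∎

**Lemma 8.** In a matroid parity system, let $\rho(A)$ be the rank of $L(A)$. Adjacent feasible sets $I,K$ satisfy
$$\big(\rho(I\cup K)-\rho(I)\big)+\big(\rho(I\cup K)-\rho(K)\big)\le2.\tag{2}$$
If moreover $I$ is maximal, $K\cup D$ is feasible and $D\cap K=\emptyset$, then $|D|\le2$. If $|D|=2$, then $|I|=|K|+1$.

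*Proof.* Let $u$ have exactly the maximizers $I$ and $K$. Restrict the matroid to $L(I\cup K)$.

Extend $L(I)$ to a base using elements of $L(K)$, and add a set $X$ of new parallel copies of the elements used. Symmetrically, extend $L(K)$ to a base using elements of $L(I)$, and add a set $Y$ of new parallel copies of those. Then $L(I)\cup X$ and $L(K)\cup Y$ are bases of the enlarged matroid. The sets $X$ and $Y$ are disjoint, and the left side of (2) is $|X|+|Y|$.

Give both elements of $L_e$ weight $u(e)/2$, and give the new copies weight zero. Start with the resulting local function on bases, and apply Lemma 7 to every pair $L_e$. This shows that
$$g(Z)=\max\{u(A):A\subseteq I\cup K,\ L(A)\cup Z\text{ is a base}\},\qquad Z\subseteq X\cup Y,$$
is local.

Every set $A$ occurring here is feasible. So $g\le u(I)$, with equality at $X$ and at $Y$, and equality requires $A=I$ or $A=K$. If $A=I$, then $Z$ avoids $Y$, whose elements are parallel to elements of $L(I)$. Comparing sizes gives $Z=X$. Likewise, $A=K$ forces $Z=Y$. Thus either $X=Y=\emptyset$, or $g$ has exactly the two maximizers $X$ and $Y$. This proves (2).

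Now let $I$ be maximal. Then $\rho(I+e)\le\rho(I)+1$ for every $e\in E$. By submodularity,
$$\rho(K)+2|D|=\rho(K\cup D)\le\rho(I\cup K\cup D)\le\rho(I\cup K)+|D|.$$
So $|D|\le\rho(I\cup K)-\rho(K)\le2$. If $|D|=2$, then (2) forces $\rho(I)=\rho(I\cup K)=\rho(K)+2$, that is, $|I|=|K|+1$. ∎

**Lemma 9.** The stable sets of a claw-free graph $G$ have the repair property.

*Proof.* Let $I$ be maximal and adjacent to $K$, as witnessed by $u$. Suppose $G[I\triangle K]$ has a component $P\ne I\triangle K$. Then $I\triangle P$ and $K\triangle P$ are two other stable sets, with total weight $u(I)+u(K)$. This is impossible, so $G[I\triangle K]$ is connected. In a claw-free graph every vertex has at most two neighbours in any stable set. Hence $G[I\triangle K]$ is a path or a cycle.

Let $K\cup D$ be stable, with $D\cap K=\emptyset$. If $|I\triangle K|=1$, then $I=K+v$ for some $v$. By maximality, each element of $D$ is $v$ or a neighbour of $v$. Thus $|D|\le2$.

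Otherwise every vertex of $I\setminus K$ has a neighbour in $K$, so $D\cap I=\emptyset$. By maximality, each element of $D$ has a neighbour $v\in I\setminus K$. This $v$ has at most two neighbours in $K\cup D$. So $v$ is an end of the path and has only one neighbour in $D$. Again $|D|\le2$. ∎

**Proof of Theorem 2.** Lemmas 8 and 9 give the repair property, and one optimizer call finds $R$.

One call also finds $B_i(A)$ when $A\cap[i]$ is feasible. Use weight $4^n\hat w$ outside $[i]$, weight $4^n\hat w(E)+1$ on $A\cap[i]$, and weight zero on $[i]\setminus A$. Then delete the zero-weight elements from the answer. These weights are integers of polynomial length.

To implement NEXT, try all $O(nr^2)$ labels. Checking (C1)–(C3) takes two optimizer calls and $O(n)$ membership tests per label. The algorithms of Lemma 6 make $O(1)$ calls of NEXT between outputs. ∎

## 4. Cubic delay for two matroids

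In this section, feasible means independent in both $M_1$ and $M_2$. Write $\operatorname{cl}_j$ for closure in $M_j$. A feasible set $I$ is maximal if and only if $\operatorname{cl}_1(I)\cup\operatorname{cl}_2(I)=E$.

### 4.1 Flips are cheapest cycles

This subsection adapts the standard exchange-graph arguments for weighted matroid intersection [Sc, Chapter 41].

For a feasible set $K$ and $f\in\operatorname{cl}_j(K)\setminus K$, let $\Gamma_j(K,f)\subseteq K$ be the fundamental circuit of $f$ in $M_j$, with $f$ removed. Let $A\subseteq K$ and $F\subseteq\operatorname{cl}_j(K)\setminus K$ have equal size. A *pairing* is a bijection $\pi:F\to A$ with $\pi(f)\in\Gamma_j(K,f)$ for all $f$. We use two standard facts [Sc, Corollary 39.12a and Theorem 39.13].

- **(M1)** If $(K\setminus A)\cup F$ is independent in $M_j$, a pairing exists.
- **(M2)** If exactly one pairing exists, then $(K\setminus A)\cup F$ is independent in $M_j$.

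Define a digraph $G_K$ on $E+z$, where $z$ is a new vertex, as follows.

- For $e\in K$, include the arcs $z\to e$ and $e\to z$.
- For $f\in E\setminus K$, include $z\to f$ if $f\notin\operatorname{cl}_1(K)$. Otherwise include $e\to f$ for all $e\in\Gamma_1(K,f)$.
- For $f\in E\setminus K$, include $f\to z$ if $f\notin\operatorname{cl}_2(K)$. Otherwise include $f\to e$ for all $e\in\Gamma_2(K,f)$.

Give the vertices the costs $c(z)=0$, $c(e)=\hat w(e)$ for $e\in K$, and $c(f)=-\hat w(f)$ for $f\in E\setminus K$. Cycles are directed and simple. For a cycle $C$, let $K\triangle C$ be the symmetric difference of $K$ with the vertices of $C$ other than $z$. Then
$$c(C)=\hat w(K)-\hat w(K\triangle C)\ne0.$$

**Lemma 10.**

- (a) For every feasible set $K'$, there are cycles of $G_K$ whose vertices other than $z$ partition $K\triangle K'$.
- (b) If $C$ is a cycle and $K\triangle C$ is infeasible, then there are cycles $C_1,\dots,C_t$ on the vertices of $C$ that cover each vertex exactly twice. Here $t\ge3$, and at most one of them contains all vertices of $C$.

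*Proof.* (a) For $j=1,2$, extend $K'\cap\operatorname{cl}_j(K)$ to a base of $\operatorname{cl}_j(K)$ using elements of $K$. By (M1), the elements $f\in(K'\setminus K)\cap\operatorname{cl}_j(K)$ have distinct representatives in $\Gamma_j(K,f)\setminus K'$. Select the corresponding arcs.

Any vertex of $K\triangle K'$ that still lacks an incoming or an outgoing arc has such an arc to or from $z$ in $G_K$. Select these arcs too. Every vertex of $K\triangle K'$ now has in-degree and out-degree one, so $z$ is balanced as well. Decompose the selected arcs into cycles.

(b) By symmetry, suppose $K\triangle C$ is dependent in $M_1$. Let $F$ be the set of vertices of $C$ in $\operatorname{cl}_1(K)\setminus K$, and let $A\subseteq K$ be their predecessors on $C$. The arcs of $C$ give a pairing.

At most one further vertex of $C$ lies in $E\setminus K$, namely the successor of $z$, and it lies outside $\operatorname{cl}_1(K)$. If the pairing were unique, $(K\setminus A)\cup F$ would be independent by (M2). It would remain independent after adding this further vertex, and it would then contain $K\triangle C$. So there is a second pairing.

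Substitute the second pairing for the first in $C$. This gives a subgraph $C'$ on the same vertices, with all in-degrees and out-degrees equal to one. Choose an arc $e\to f$ of $C'$ that is not in $C$. Together with the path in $C$ from $f$ to $e$, it forms a cycle $C_1$ that misses the successor of $e$ on $C$.

Remove $C_1$ from the multigraph union of $C$ and $C'$, and decompose the balanced remainder into cycles. Together with $C_1$, these cover every vertex exactly twice. Since $C_1$ is not spanning, at most one of the cycles is spanning, and there are at least three. ∎

**Lemma 11.** Let $K$ be $i$-optimal.

- (a) Every cycle of $G_K$ within $\{z,i+1,\dots,n\}$ has positive cost.
- (b) For $i\ge1$, the flip $\phi_i(K)$ exists if and only if $G_K$ has a cycle through $i$ within $\{z,i,\dots,n\}$. Every cheapest such cycle $C$ satisfies $\phi_i(K)=K\triangle C$.

*Proof.* (a) Otherwise, take a negative cycle $C$ within this set with the fewest vertices. By $i$-optimality, $K\triangle C$ is infeasible. Apply Lemma 10(b). The non-spanning cycles have positive cost, and at most one cycle is spanning. Hence $2c(C)=\sum_jc(C_j)>c(C)$, a contradiction.

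(b) Let $C$ be a cheapest such cycle. If $K\triangle C$ were infeasible, apply Lemma 10(b). Exactly two of the cycles contain $i$, and each costs at least $c(C)$. There is at least one other cycle, and all the others have positive cost by (a). This contradicts $\sum_jc(C_j)=2c(C)$. So $K\triangle C$ is feasible, and the flip exists.

Conversely, suppose the flip exists, and apply Lemma 10(a) to it. One of the cycles passes through $i$, and the others have positive cost. Hence a cheapest cycle $C$ exists, and $c(C)\le\hat w(K)-\hat w(\phi_i(K))$. So $K\triangle C$ is at least as heavy as $\phi_i(K)$ and agrees with it on $[i]$. The two sets are therefore equal. ∎

### 4.2 One graph serves all labels

Fix a maximal feasible set $J$, and use the costs of $G_J$. Suppose $J$ is $i$-optimal. For $u,v\in E+z$, consider the $u$–$v$ walks in $G_J$ that have at least one arc and whose interior vertices all lie in $\{i+1,\dots,n\}$. Let $\delta_i(u,v)$ be the least total cost of the interior vertices of such a walk, or $\infty$ if there is none.

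By Lemma 11(a), this is well defined, and an optimal walk repeats no interior vertex.

**Lemma 12.** Let $D\subseteq J\cap[i-1]$, and suppose $K=J\setminus D$ is $i$-optimal. Put $H=D+z$ and
$$\Delta=c(i)+\min\Big\{\delta_i(i,i),\ \ \min_{h\in H}\delta_i(h,i)+\min_{h'\in H}\delta_i(i,h')\Big\}.\tag{3}$$
Then $\phi_i(K)$ exists if and only if $\Delta<\infty$. In that case $\Delta=\hat w(K)-\hat w(\phi_i(K))$.

For finite $\Delta$, choose any walk or pair of walks attaining (3). Let $P$ be the sequence formed by $i$ and their interior vertices, in walk order. Then $P$ has no repetition and $\phi_i(K)=K\triangle P$. If the second term of (3) was chosen, then $z,P,z$ is a cycle of $G_K$.

*Proof.* By Lemma 4(a), $J$ is $i$-optimal, so $\delta_i$ is defined. The sets $J$ and $K$ agree on $U=\{i,\dots,n\}$, and hence so do the costs in $G_J$ and $G_K$. Compare the arcs entering a vertex $f\in U\setminus J$.

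- If $f\in\operatorname{cl}_1(K)$, then $\Gamma_1(K,f)=\Gamma_1(J,f)$. So $f$ has the same incoming arcs in both graphs, and none comes from $H$.
- If $f\notin\operatorname{cl}_1(K)$, its only incoming arc in $G_K$ comes from $z$. In $G_J$ it has an incoming arc from $H$, because either $f\notin\operatorname{cl}_1(J)$ or $\Gamma_1(J,f)$ meets $D$.

The same statements hold for outgoing arcs and $M_2$. Vertices of $U\cap J$ are joined to $z$ in both directions in both graphs.

Take a cycle through $i$ in $G_K[U+z]$. If it avoids $z$, it is a cycle of $G_J$. Otherwise, cutting it at $z$ and at $i$ gives an $H$–$i$ walk and an $i$–$H$ walk in $G_J$. Thus $\Delta$ is at most the cost of every such cycle.

Conversely, take walks attaining a finite $\Delta$, and replace their ends in $H$ by $z$. Replace every remaining arc $u\to v$ that is missing from $G_K$ by $u\to z\to v$. By the comparison above, this gives a closed walk of cost $\Delta$ in $G_K[U+z]$ that visits $i$ exactly once.

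This closed walk decomposes into one cycle through $i$, of cost at least $\Delta$, and cycles avoiding $i$, which have positive cost by Lemma 11(a). So the walk is itself a cheapest cycle through $i$, and Lemma 11(b) applies. If the second term was chosen, the walk already passed through $z$, so no arc was rerouted. ∎

There can be $\Theta(nr^2)$ labels with $|D|=2$. The next lemma tests them for maximality without further oracle calls.

**Lemma 13.** In Lemma 12, suppose $|D|=2$ and $\Delta<\infty$. Then $I=\phi_i(K)$ is maximal if and only if both of the following hold.

1. The second term of (3) was chosen, and the first vertex $x$ and last vertex $y$ of $P$ lie outside $K$.
2. The elements of $D$ can be named $a,b$ so that
$$x\in\operatorname{cl}_1(K+a),\qquad y\in\operatorname{cl}_2(K+b),\qquad \operatorname{cl}_1(K+a)\cup\operatorname{cl}_2(K+b)=E.$$

*Proof.* The vertices of $P$ alternate between $K$ and its complement, and do so cyclically if the first term was chosen. So condition 1 is equivalent to $|I|=|K|+1$. By Lemmas 4(b) and 8, this is necessary for maximality.

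Assume condition 1. Since $z,P,z$ is a cycle of $G_K$, we have $x\notin\operatorname{cl}_1(K)$ and $I-x\subseteq\operatorname{cl}_1(K)$. Comparing ranks, and arguing symmetrically for $y$, gives
$$\operatorname{cl}_1(I)=\operatorname{cl}_1(K+x),\qquad \operatorname{cl}_2(I)=\operatorname{cl}_2(K+y).$$
If condition 2 holds, these flats equal $\operatorname{cl}_1(K+a)$ and $\operatorname{cl}_2(K+b)$. They cover $E$, so $I$ is maximal.

Conversely, suppose $I$ is maximal, so that the two flats cover $E$. Each contains $K$ and has rank $|K|+1$, while $K\cup D$ is independent in both matroids. So neither flat contains both elements of $D$. We can therefore name the elements so that $a\in\operatorname{cl}_1(K+x)$ and $b\in\operatorname{cl}_2(K+y)$. The flats then equal $\operatorname{cl}_1(K+a)$ and $\operatorname{cl}_2(K+b)$, which gives condition 2. ∎

### 4.3 Scanning the children

**Lemma 14.** NEXT can be performed in time $O(n^2rQ+n^3)$ and space $O(n^2+\hat Q)$.

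*Proof.* We describe a scan that reports the label and weight of every child of $J$. It can construct any reported child in $O(n)$ additional time. To perform NEXT, we run it once to select the required label and once more to construct that child. The list of children is never stored.

**Preparation.** Build $G_J$ with $O(nr)$ oracle calls. For $D'\subseteq J$ with $|D'|\le2$, membership in $\operatorname{cl}_j(J\setminus D')$ can now be tested in constant time. An element of $J$ belongs to it exactly when it is not in $D'$. An element $f\notin J$ belongs to it exactly when $f\in\operatorname{cl}_j(J)$ and $\Gamma_j(J,f)\cap D'=\emptyset$.

For each of the $O(r^2)$ sets $D$, decide (C1) in $O(n)$ time. To do so, simulate the greedy completion, and reject as soon as it adds an element outside $D$. When $|D|=2$, also evaluate the covering condition of Lemma 13 for both namings, in $O(n)$ time. Call $D$ *active* if it satisfies (C1).

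**The distance table.** Initially, $\delta_n(u,v)$ is $0$ if $u\to v$ is an arc and $\infty$ otherwise. If $J$ is $(i-1)$-optimal, the Floyd–Warshall recurrence holds:
$$\delta_{i-1}(u,v)=\min\{\delta_i(u,v),\ \delta_i(u,i)+c(i)+\delta_i(i,v)\}.\tag{4}$$
For each finite entry we store only its main part and the first interior vertex, if any, of an optimal walk.

This suffices to evaluate (4) in constant time. When both terms are finite, their difference has the form $\sum_{e\ge i}m_e\hat w(e)$, with $|m_e|\le2$ and a known coefficient $m_i=\pm1$. By (1), its sign is determined by its main part and $\sigma(i)m_i$. So updating the table takes $O(n^2)$ time.

An optimal walk can be read off in $O(n)$ time. If $x$ is stored for $(u,v)$, then $\delta_i(u,v)=c(x)+\delta_i(x,v)$, and we continue with $(x,v)$. No interior vertex repeats, by Lemma 11(a).

**The rounds.** We process $i=n,n-1,\dots,1$. At the start of round $i$, the following invariant holds:

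- $J$ is $i$-optimal, and the table holds $\delta_i$;
- $D$ is active exactly when it satisfies (C1) and $J\setminus D$ is $i$-optimal.

Round $i$ has four steps.

1. Deactivate every $D$ containing $i$. By Lemma 4(a), for such $D$ the set $J\setminus D$ is not $(i-1)$-optimal. By the same lemma, the remaining active sets lie in $[i-1]$.

2. Read off optimal walks for $\delta_i(i,i)$, and for $\delta_i(h,i)$ and $\delta_i(i,h)$ with $h\in(J\cap[i-1])+z$. Record the first and last interior vertices of each. Sort together the $O(r)$ numbers
$$\delta_i(h,i),\qquad\delta_i(i,h),\qquad\delta_i(i,i)-\delta_i(i,h),$$
omitting those that involve $\infty$, and give equal numbers equal ranks.

   The coefficients of any two of these numbers differ by at most two. Hence their order is the lexicographic order of their vectors (1). A radix sort on the last $n$ coordinates, followed by a stable comparison sort on the first, takes $O(nr)$ time. Every comparison needed in (3) now takes constant time.

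3. For each active $D$, find walks attaining (3) in constant time. By (1), the sign of a finite $\Delta$ follows from its main part and the coefficient of $i$. By Lemma 12, $K=J\setminus D$ is $(i-1)$-optimal exactly when $\Delta>0$, including the case $\Delta=\infty$. Deactivate $D$ if $\Delta<0$.

   If $0<\Delta<\infty$, test whether $\phi_i(K)$ is maximal. For $|D|=2$, Lemma 13 does this in constant time. For $|D|\le1$, construct the set and use at most $2n$ oracle calls. If it is maximal, report $(D,i)$. Its $\bar w$-weight is $\bar w(K)$ minus the main part of $\Delta$, and this determines its $w$-weight.

4. If $\emptyset$ is now inactive, stop. In that case $J$ is not $(i-1)$-optimal, so by Lemma 4(a) no set $J\setminus D$ is. Otherwise update the table by (4).

These steps preserve the invariant and report exactly the labels satisfying (C1)–(C3).

The preparation takes time $O(nrQ+nr^2)$. There are at most $r+1$ sets $D$ with $|D|\le1$, so each round takes time $O(nrQ+n^2)$. The graph, the table and the sorted vectors occupy $O(n^2)$ words. ∎

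**Proof of Theorem 1.** The classical weighted matroid intersection algorithms [Fr, BCG] find $R$ within time $O(nr^2Q+n^3)$ and space $O(n^2+\hat Q)$. This computation uses only the integer weights $\bar w$. Lemma 8 gives the repair property, and Lemma 14 implements NEXT. Now apply Lemma 6. ∎

## 5. The lower bound

We hide the smallest solutions in a sparse paving matroid, a device familiar from oracle lower bounds such as [JK]. We then use an encoding argument.

**Proof of Theorem 3.** Let $n\ge3$, $N=n-1$ and $t=\lfloor N/2\rfloor$. Following Graham and Sloane [GS], partition the $t$-subsets of $[N]$ by their sum modulo $N$, and let $\mathcal G$ be a largest class. No two members of $\mathcal G$ differ by a single swap, and
$$g:=|\mathcal G|\ge\frac1N\binom Nt=\Omega(2^n/n^{3/2}).$$
If $s>g$ we are done, so assume $s\le g$.

**The instances.** For each $\mathcal C\subseteq\mathcal G$ with $|\mathcal C|=s$, define two matroids on $[n]$.

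- In $M_1$, the independent sets are all sets of size at most $t+1$, except the sets $A+n$ with $A\in\mathcal C$.
- In $M_2$, the independent sets are those with at most $t$ elements in $[N]$.

The second is a partition matroid. For the first, augmentation needs checking only for independent sets $X,Y$ with $|X|=t$ and $|Y|=t+1$. If $|Y\setminus X|=1$, then $X$ extends to $Y$. Otherwise $X$ has two extensions by elements of $Y$. They differ by a single swap, so at most one of them is excluded.

Every $(t-1)$-subset of $[N]$ lies in at least two $t$-subsets, and at most one of these belongs to $\mathcal C$. So a common independent set with fewer than $t$ elements in $[N]$ is not maximal. The maximal common independent sets are therefore:

- the sets $A+n$, where $A$ is a $t$-subset of $[N]$ outside $\mathcal C$, which have size $t+1$;
- the members of $\mathcal C$, which have size $t$.

There is at least one set of the first kind.

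**The encoding.** First let the algorithm be deterministic. Consider its state just after it prints the last solution of size $t+1$. Its next $s$ outputs are the members of $\mathcal C$, and producing them takes at most $sd$ queries.

The only queries whose answers depend on $\mathcal C$ ask whether a set $A+n$ with $A\in\mathcal G$ is independent in $M_1$. Among these at most $sd$ queries, mark the first occurrence of each such query that has a negative answer. At most $s$ positions are marked.

The state and the marked positions determine $\mathcal C$. To recover it, simulate the algorithm from that state. Answer a query of the above form negatively exactly when its position is marked or it repeats a marked query. Then read the next $s$ outputs. It follows that
$$\Big(\frac gs\Big)^s\le\binom gs\le2^s\sum_{j=0}^s\binom{sd}{j}\le(2\mathrm e\,d)^s.$$
Hence $sd\ge g/(2\mathrm e)$.

For a randomized algorithm, take the state just after output number $\binom Nt-s$. The random bits drawn afterwards are independent of that state. By averaging, there is one fixed sequence of these bits under which at least half of the families $\mathcal C$ can be recovered from some state and some marked positions. The same count gives $sd\ge g/(4\mathrm e)$. ∎

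Theorem 3 concerns the oracle model. It does not rule out sorted enumeration with polynomial delay and space for explicitly given instances, such as bipartite matchings.

## References

- **[AF]** D. Avis, K. Fukuda. Reverse search for enumeration. *Discrete Appl. Math.* 65 (1996).
- **[BC]** A. Bouchet, W. H. Cunningham. Delta-matroids, jump systems, and bisubmodular polyhedra. *SIAM J. Discrete Math.* 8 (1995).
- **[BCG]** C. Brezovec, G. Cornuéjols, F. Glover. Two algorithms for weighted matroid intersection. *Math. Program.* 36 (1986).
- **[CH]** P. M. Camerini, H. W. Hamacher. Intersection of two matroids: (condensed) border graphs and ranking. *SIAM J. Discrete Math.* 2 (1989).
- **[FOS]** Y. Faenza, G. Oriolo, G. Stauffer. Solving the weighted stable set problem in claw-free graphs via decomposition. *J. ACM* 61 (2014).
- **[Fr]** A. Frank. A weighted matroid intersection algorithm. *J. Algorithms* 2 (1981).
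- **[GS]** R. L. Graham, N. J. A. Sloane. Lower bounds for constant weight codes. *IEEE Trans. Inform. Theory* 26 (1980).
- **[IK]** S. Iwata, Yusuke Kobayashi. A weighted linear matroid parity algorithm. STOC 2017.
- **[JK]** P. M. Jensen, B. Korte. Complexity of matroid property algorithms. *SIAM J. Comput.* 11 (1982).
- **[KKW1]** Yasuaki Kobayashi, K. Kurita, K. Wasa. Polynomial-delay enumeration of large maximal common independent sets in two matroids and beyond. arXiv:2307.08948. Preliminary version in MFCS 2023.
- **[KKW2]** Yasuaki Kobayashi, K. Kurita, K. Wasa. Polynomial-delay and polynomial-space enumeration of large maximal matchings. WG 2022. arXiv:2105.04146.
- **[KKW3]** Yasuaki Kobayashi, K. Kurita, K. Wasa. Efficient constant-factor approximate enumeration of minimal subsets for monotone properties with weight constraints. arXiv:2009.08830.
- **[KMT]** Yusuke Kobayashi, K. Murota, K. Tanaka. Operations on M-convex functions on jump systems. *SIAM J. Discrete Math.* 21 (2007).
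- **[La]** E. L. Lawler. A procedure for computing the K best solutions to discrete optimization problems and its application to the shortest path problem. *Management Sci.* 18 (1972).
- **[LLR]** E. L. Lawler, J. K. Lenstra, A. H. G. Rinnooy Kan. Generating all maximal independent sets: NP-hardness and polynomial-time algorithms. *SIAM J. Comput.* 9 (1980).
- **[Sc]** A. Schrijver. *Combinatorial Optimization: Polyhedra and Efficiency.* Springer, 2003.
- **[TIAS]** S. Tsukiyama, M. Ide, H. Ariyoshi, I. Shirakawa. A new algorithm for generating all the maximal independent sets. *SIAM J. Comput.* 6 (1977).
- **[UKG]** S. Ueno, Y. Kajitani, S. Gotoh. On the nonseparating independent set problem and feedback set problem for graphs with no vertex degree exceeding three. *Discrete Math.* 72 (1988).
- **[Un]** T. Uno. Two general methods to reduce delay and change of enumeration algorithms. NII Technical Report NII-2003-004E, 2003.
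- **[Wa]** M. Watanabe. Subquadratic-query algorithms for finding another maximum matroid intersection. arXiv:2609.18199, 2026.
- **[YG]** M. Yannakakis, F. Gavril. Edge dominating sets in graphs. *SIAM J. Appl. Math.* 38 (1980).
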